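# Minimum Temporal Spanners on Cycles and Graphs of Small Treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

A temporal spanner is a subset of the time-labeled edges of a temporal graph through which every vertex still reaches every other along a time-respecting path. Axiotis and Fotakis (2016) computed minimum-weight temporal spanners on trees and gave a 2-approximation on cycles. The exact complexity on cycles, and more generally on graphs of bounded treewidth, remained open. We resolve both questions.

On cycles, the problem is polynomial-time solvable if it is unweighted and incident edges never share a label. Dropping either assumption makes it NP-hard. With both assumptions, it is NP-hard on planar graphs of treewidth two. If moreover every edge has a single label, it is polynomial-time solvable for treewidth two, but is NP-hard and has no PTAS for pathwidth three, unless P = NP.

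## 1 Introduction

Spanning trees are the cheapest way to keep a static graph connected, and they are easy to compute. Kempe, Kleinberg, and Kumar [11] asked for their counterpart in temporal graphs, where edges are available at given times and paths must respect these times. This counterpart is the *temporal spanner*, a subset of the temporal edges that preserves reachability between all pairs of vertices. Temporal spanners can require quadratically many edges [3], and finding a smallest one is APX-hard [1, 3].

This hardness has led to a search for tractable footprints, that is, underlying static graphs. Axiotis and Fotakis [3] solved the weighted single-source problem on footprints of bounded treewidth. For the all-pairs problem, they obtained an exact algorithm only on trees, and a 2-approximation on cycles. Casteigts, Döring, Molter, and Zehavi [6] gave an XP algorithm for the vertex cover number on simple and proper graphs, and proved W[1]-hardness for this parameter.

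These results allow a polynomial-time algorithm for every fixed treewidth, and to our knowledge they leave even cycles undecided. We therefore ask: **How far beyond trees can minimum temporal spanners be computed in polynomial time?**

### Overview of Our Results

We write MTS for Minimum Temporal Spanner on undirected graphs. The problem is unweighted unless stated otherwise. A labeling is *proper* if incident edges have no common label, and *simple* if each edge has one label. On proper labelings, strict and non-strict reachability agree.

| Instances | Cycles | Treewidth 2 | Pathwidth 3 |
|---|---|---|---|
| simple and proper | P | P | NP-hard |
| proper | P | NP-hard | NP-hard |
| arbitrary, strict or non-strict | NP-hard | NP-hard | NP-hard |
| proper and weighted | NP-hard | NP-hard | NP-hard |

We start with the case left open by Axiotis and Fotakis.

**Result 1.** *MTS is NP-hard on cycles for proper labelings with weights in $\{1,2\}$. Without weights, it is NP-hard on cycles under both strict and non-strict reachability.*

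The unweighted reductions put equal labels on incident edges. This turns out to be necessary, unless P = NP.

**Result 2.** *MTS is polynomial-time solvable on properly labeled cycles.*

For proper labelings, hardness returns once the footprint may have many cycles through two common vertices.

**Result 3.** *MTS is NP-hard on proper temporal graphs whose footprint is planar and has treewidth two and feedback vertex number one.*

Trees are tractable [3], so both parameter values are optimal. For simple and proper graphs, each threshold is exactly one higher.

**Result 4.** *On simple and proper temporal graphs, MTS is polynomial-time solvable for treewidth at most two. It is NP-hard for pathwidth three and feedback vertex number two, and has no PTAS there unless P = NP.*

Thus the XP algorithm of [6] does not extend to treewidth, pathwidth, or feedback vertex number, unless P = NP.

### Related Work

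Our starting point is the work of Deligkas, Döring, Eiben, Goldsmith, Skretas, and Tennigkeit [8] on temporal connected components. They encode *rank comparisons* by arrival and departure times at a constant number of vertices. Two comparisons in opposite orders test whether two ranks differ, which yields a reduction from Directed Cut at constant treewidth. They also use a *transfer argument*: when two temporal paths meet, the one arriving earlier can continue along the other. We use both ideas, as well as their early and late auxiliary edges. They extend the vertex cover technique of [6], but do not study spanners on cycles or bounded treewidth.

Much of the work on spanners concerns their worst-case size. Baligacs [5] proved that temporal cliques have linear spanners. Christiann, Sanlaville, and Schoeters [7] constructed minimal labelings of cycles with quadratically many labels. The string problem in Section 5.1 is known as Zero Exemplar Distance and is known to be NP-hard; see Jiang [10]. The hardness of Directed Cut on acyclic digraphs is due to Lampis, Kaouri, and Mitsou [12]. We include the short reductions that we need for these two problems.

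## 2 Technical Overview

### 2.1 Hardness via rank comparisons at two hubs

Suppose that vertices communicate through two hubs. Then $u$ reaches $v$ when, at one of the hubs, $u$ can arrive before the last departure towards $v$. We let the choice of a spanner determine these times.

**Theorem 1.** *It is NP-hard to decide whether a proper temporal graph on $n$ vertices has a spanner with at most $2n-3$ temporal edges. This holds even if the footprint is planar with treewidth two and feedback vertex number one.*

Here a small spanner selects one label per gadget at each hub. It is connected exactly when the two resulting orders of the gadgets are opposite.

**Theorem 2.** *MTS on simple and proper temporal graphs is polynomial-time solvable for treewidth at most two. For pathwidth at most three and feedback vertex number at most two, it is NP-hard and has no PTAS unless P = NP.*

The reduction uses the inequality test of [8]. A new difficulty is that a spanner may discard auxiliary edges. Our gadget has 27 edges, of which 22 are unavoidable. Two more are always needed, and one further edge resolves all conflicts of the gadget.

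### 2.2 Hardness on cycles via comparisons along tracks

A cycle has no hubs, so we compare positions along forced paths instead.

**Theorem 3.** *MTS is NP-hard on cycles in each of these settings: proper labelings with weights in $\{1,2\}$; no weights and strict reachability; no weights and non-strict reachability.*

We force $m$ clockwise and $m$ counterclockwise paths. Each has an early and a late track and can only switch from early to late. It can therefore be late at one position and early at another only if the positions come in the right order. Opposite paths can share labels where they cross, and these crossings encode Max-Cut.

### 2.3 An algorithm for proper cycles via transfers

**Theorem 4.** *MTS is polynomial-time solvable on properly labeled cycles.*

We partition the cycle into as few intervals as possible, each served by one path in either direction. By the transfer argument, paths in the same direction never meet. By properness, opposite paths can share a label whenever they cross. With $m$ intervals, this gives exactly $(m+1)(n-m-1)+1$ temporal edges. This is optimal except in one case, which we test separately.

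## 3 Conclusion and Outlook

Our results classify the four settings above on cycles. They also give the exact treewidth thresholds for proper graphs and for simple and proper graphs.

Several finer questions remain. Is MTS hard on proper graphs of pathwidth two, or on simple and proper planar graphs of treewidth three? Does Theorem 4 extend to bounded feedback edge number? Finally, Theorem 3 does not exclude a PTAS on cycles, where the best ratio we know is still the factor two of [3].

## 4 Preliminaries

A *temporal graph* $\mathcal G$ consists of an undirected *footprint* and a finite set of numerical labels on each edge. An edge together with one of its labels is a *temporal edge*. A *temporal path* traverses a path of the footprint with increasing labels under *strict* reachability, and with non-decreasing labels under *non-strict* reachability. A temporal walk from $u$ to $v$ contains a temporal path from $u$ to $v$.

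A *spanner* is a set of temporal edges within which every vertex reaches every other. MTS receives a graph that has a spanner and asks for one with the fewest temporal edges. The weighted version minimizes the total weight.

Besides the NP-hardness of Satisfiability, we use the following results.

- **(F1)** Unweighted Max-Cut is NP-hard [9].
- **(F2)** Vertex Cover on cubic graphs is NP-hard and has no PTAS unless P = NP [2].
- **(F3)** Subdividing every edge of a graph $H$ twice raises its vertex cover number $\mathsf{vc}(H)$ by exactly $|E(H)|$. A cover of the new graph of size $k+|E(H)|$ yields a cover of $H$ of size at most $k$ in polynomial time [13].
- **(F4)** Every spanner of a proper temporal graph on $n\ge4$ vertices has at least $2n-4$ temporal edges. This is the classical gossip bound [4].

## 5 Hardness for Constant Footprint Parameters

Both reductions in this section produce graphs of the following form.

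**Definition 5 (two-hub graph).** A *two-hub graph* is a proper temporal graph with two *hubs* $a,b$ whose labels are divided into consecutive *early*, *middle*, and *late* phases. Every middle edge joins a hub to a non-hub, and no vertex has middle edges to both hubs.

Let $\mathrm{Out}(u)$ consist of $u$ and all vertices that $u$ reaches using early edges. Let $\mathrm{In}(v)$ consist of $v$ and all vertices that reach $v$ using late edges. We define:

- $\alpha^-(u)=-\infty$ if $a\in\mathrm{Out}(u)$. Otherwise it is the smallest middle label between $a$ and $\mathrm{Out}(u)$, or $+\infty$ if there is none.
- $\alpha^+(v)=+\infty$ if $a\in\mathrm{In}(v)$. Otherwise it is the largest middle label between $a$ and $\mathrm{In}(v)$, or $-\infty$ if there is none.

Define $\beta^-$ and $\beta^+$ in the same way for $b$. When we consider a subset of the temporal edges, all these notions refer to that subset.

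**Lemma 6 (Comparison Lemma).** *If $\alpha^-(u)<\alpha^+(v)$ or $\beta^-(u)<\beta^+(v)$, then $u$ reaches $v$. The converse holds whenever $\mathrm{Out}(u)\cap\mathrm{In}(v)=\emptyset$.*

*Proof.* Either inequality gives a temporal walk through the corresponding hub.

Conversely, split a temporal path from $u$ to $v$ into its three phases. Its middle part leads from $\mathrm{Out}(u)$ to $\mathrm{In}(v)$ and is therefore nonempty. The middle edges form two disjoint stars, so this part lies in one of them, say that of $a$. It starts at $a$, ends at $a$, or passes through $a$ with increasing labels. In each case $\alpha^-(u)<\alpha^+(v)$. ∎

### 5.1 Proper Graphs with Treewidth Two

**Intuition.** We turn a formula into two strings and use one as the schedule of each hub. A spanner then selects one occurrence of every symbol in each string.

**Construction.** Take a CNF formula with variables $z_1,\dots,z_\nu$, where $\nu\ge1$ and no clause is empty or contains complementary literals. The alphabet $\Sigma$ consists of the clauses and of separators $\#_0,\dots,\#_\nu$. Let $T_i$ list the clauses containing $z_i$, and let $F_i$ list those containing $\neg z_i$. Set

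$$X=\#_0\,T_1F_1\,\#_1\cdots T_\nu F_\nu\,\#_\nu,\qquad Y=\#_0\,F_1T_1\,\#_1\cdots F_\nu T_\nu\,\#_\nu .$$

For each $c\in\Sigma$, create a path $a,p_c,r_c,b$ with the following labels.

- The edge $p_cr_c$ has one early and one late label.
- The middle labels of $ap_c$ are the positions of $c$ in $X$.
- The middle labels of $br_c$ are the negatives of the positions of $c$ in $Y$.

Finally, add $ab$ with one early label. This is a two-hub graph on $n=2|\Sigma|+2$ vertices. Its footprint consists of internally disjoint paths from $a$ to $b$. It is therefore planar, with treewidth two and feedback vertex number one.

**Lemma 7.** *The formula is satisfiable if and only if one can select an occurrence of each symbol in $X$ and in $Y$ so that the two selections appear in the same order.*

*Proof.* Given a satisfying assignment, choose a true literal in each clause. In both strings, select the occurrence of the clause in the list of that literal. Between consecutive separators, only $T_i$ or only $F_i$ is used, so the orders agree.

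Conversely, suppose the orders agree. Each separator occurs once, so each clause is selected between the same two separators in both strings. A clause selected from $T_i$ and one selected from $F_i$ would appear in opposite orders. Hence the literals whose lists are used are consistent, and they satisfy every clause. ∎

**Lemma 8.** *Every spanner contains $ab$ and, for each $c$, both labels of $p_cr_c$ and at least one label on each of $ap_c$ and $br_c$.*

*Proof.* We apply Lemma 6, noting that $\mathrm{In}(a)=\{a\}$ and $\mathrm{In}(b)=\{b\}$. Without $ab$, the hub $a$ does not reach $b$. For $p_c$ to reach $b$, we need the early label of $p_cr_c$ and a label of $br_c$. For $r_c$ to reach $a$, we need a label of $ap_c$.

Suppose that the late label of $p_cr_c$ is missing. Then $\beta^+(p_c)=\alpha^+(r_c)=-\infty$. The symbol $\#_\nu$ has the largest middle label at $a$ and the smallest at $b$. If $c\ne\#_\nu$, then $p_{\#_\nu}$ does not reach $p_c$. If $c=\#_\nu$, then $p_{\#_0}$ does not reach $r_c$. ∎

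*Proof of Theorem 1.* By Lemma 8, a spanner with at most $4|\Sigma|+1=2n-3$ temporal edges consists of the required edges, with exactly one label $\alpha_c$ on $ap_c$ and one label $\beta_c$ on $br_c$.

In any set of this form, reachability holds within each pair $\{p_c,r_c\}$, and to and from both hubs. For $c\ne c'$, Lemma 6 shows that the pair of $c$ reaches the pair of $c'$ exactly when $\alpha_c<\alpha_{c'}$ or $\beta_c<\beta_{c'}$. This holds for all ordered pairs exactly when $\alpha$ and $\beta$ order $\Sigma$ oppositely. Equivalently, the selected occurrences have the same order in $X$ and $Y$.

The full graph does have a spanner. Indeed, $\alpha^-(p_c)\geq\alpha^+(p_{c'})$ and $\beta^-(p_c)\geq\beta^+(p_{c'})$ would together mean that all occurrences of $c$ follow those of $c'$ in $X$ and precede them in $Y$. This happens only if both symbols occur solely between the same two separators, with $c$ in $F_i$ and $c'$ in $T_i$. These would be the contradictory unit clauses $\neg z_i$ and $z_i$, which we may exclude from the input. Lemma 7 completes the proof. ∎

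### 5.2 Simple and Proper Graphs with Pathwidth Three

Let $D$ be an acyclic digraph on $\{1,\dots,r\}$ with arc set $A$, where every arc $(u,v)$ has $u<v$. Two arcs *conflict* if the head of one is the tail of the other. Let $\kappa(D)$ be the minimum number of arcs whose removal eliminates all conflicts. Equivalently, $|A|-\kappa(D)$ is the size of a maximum directed cut.

**Intuition.** The gadget of an arc $e$ has a sender $x_e$, ranked by the head of $e$, and a receiver $y_e$, ranked by its tail. Hub $a$ compares ranks in increasing order and hub $b$ in decreasing order. Thus $x_e$ reaches $y_f$ unless their ranks coincide. An optional edge at $a$, timed between tail and head, improves the sender and the receiver at once.

**Construction.** Besides the arcs of $D$, we use a *low sentinel* $(-2,-1)$ and a *high sentinel* $(r+2,r+3)$. Neither conflicts with any arc.

For each arc or sentinel $e=(u,v)$, create a path $p,x,o,y,q$ and attach leaves $p',x',o',y',q'$ to its respective vertices. We add the subscript $e$ when needed. The gadget has these 27 edges.

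| Phase | Edges |
|---|---|
| early | (1) $by,\ ay',\ bq,\ aq',\ bo,\ bo'$; (2) $pp',\ xx'$; (3) $xo$; (4) $xp$ |
| middle, at $a$ | $ap$ at $v+\frac14$; $aq$ at $u-\frac14$; $ao$ at $u+\frac12$ |
| middle, at $b$ | $bx'$ at $-v+\frac14$; $by'$ at $-u-\frac14$; $bp'$ at $-v-\frac12$; $bq'$ at $-u+\frac12$ |
| late | (1) $yq$; (2) $yo$; (3) $qq',\ yy'$; (4) $bx,\ ax',\ bp,\ ap',\ ao'$; (5) $oo'$ |

Within the early and late phases, the numbered groups occur in order, across all gadgets. We add $ab$ as the last early edge and break all ties arbitrarily. Every comparison of labels used below is strict and so survives the tie-breaking.

The result is a simple two-hub graph. Deleting the hubs leaves disjoint caterpillars. Hence the pathwidth is at most three and the feedback vertex number at most two. In the full graph, the table gives

$$\begin{aligned}
\mathrm{Out}(x)=\mathrm{Out}(x')&=\{x,x',o,p\}, & \mathrm{Out}(p)=\mathrm{Out}(p')&=\{p,p',x\},\\
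\mathrm{In}(y)=\mathrm{In}(y')&=\{y,y',o,q\}, & \mathrm{In}(q)=\mathrm{In}(q')&=\{q,q',y\}.
\end{aligned}\tag{1}$$

In a spanner these sets can only shrink. We call $xp,xo,ao,yo,yq$ *optional* and the other 22 edges *required*.

**Lemma 9.** *Fix a spanner and a vertex $w$ in the gadget of an arc of $D$. If $\mathrm{Out}(w)$ contains no hub, then $\alpha^-(w)$ and $\beta^-(w)$ are finite. If $\mathrm{In}(w)$ contains no hub, then $\alpha^+(w)$ and $\beta^+(w)$ are finite.*

*Proof.* Compared with the arcs of $D$, the high sentinel has larger middle labels at $a$ and smaller ones at $b$. For the low sentinel the reverse holds.

If $\mathrm{Out}(w)$ contains no hub, it lies in the gadget of $w$. By (1) and Lemma 6, $w$ can reach the vertex $q$ of the high sentinel only through the comparison at $a$. It can reach the vertex $q$ of the low sentinel only through the comparison at $b$. Hence $\alpha^-(w)$ and $\beta^-(w)$ are finite.

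The second statement follows in the same way, because the vertices $p$ of both sentinels must reach $w$. ∎

**Lemma 10.** *Every spanner has at least $24|A|+|C|$ edges, where $C$ is the set of arcs $e\in A$ whose edge $ao_e$ it contains. The set $C$ meets every conflict.*

*Proof.* We apply Lemma 9 repeatedly within one gadget.

- Each of $y,y',q,q',o'$ has one early edge and at most one middle edge, so its early edge is needed.
- Without $bo$, we have $\mathrm{Out}(o)\subseteq\{o,x,p\}$. This set has no middle edge to $b$, so $bo$ is needed.
- Each of $x,x',p,p'$ has one late edge and at most one middle edge, so its late edge is needed.
- Without $ao'$ or $oo'$, we have $\mathrm{In}(o)\subseteq\{o,o',y,q\}$. This set has no middle edge to $b$, so both are needed.
- By (1), the vertex $p$ needs $pp',ap,bp'$, and $x$ needs $xx',bx'$. Likewise, $q$ needs $qq',aq,bq'$, and $y$ needs $yy',by'$.

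These are the 22 required edges. In addition, $x$ needs $xp$ or $xo$, and $y$ needs $yq$ or $yo$. Counting $ao$ as well gives the bound.

Now let $e,f\notin C$, and suppose the head of $e$ and the tail of $f$ both equal $k$. Then

$$\alpha^-(x_e)\ge k+\tfrac14>k-\tfrac14\ge\alpha^+(y_f),\qquad \beta^-(x_e)=-k+\tfrac14>-k-\tfrac14=\beta^+(y_f).$$

By (1) and Lemma 6, $x_e$ does not reach $y_f$, a contradiction. ∎

**Lemma 11.** *If $C\subseteq A$ meets every conflict, then there is a spanner with $24|A|+|C|+49$ edges.*

*Proof.* Take $ab$ and all required edges. Add $xo,ao,yo$ in the gadgets of $C$, and $xp,yq$ in all other gadgets, including the sentinels. This has the stated size.

Call $x,x',p,p'$ *senders* and $y,y',q,q'$ *receivers*. Every non-sender reaches both hubs in the early phase. Every sender reaches both hubs in the middle phase. Every non-receiver is a hub or is reached from a hub in the late phase. Every receiver is reached from each hub by a path starting in the middle phase.

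It therefore remains to consider a sender $w$ of $e$ and a receiver $w'$ of $f$. Let $v$ be the head of $e$ and $u$ the tail of $f$. Then

$$\alpha^-(w)\le v+\tfrac14,\quad \alpha^+(w')\ge u-\tfrac14,\quad \beta^-(w)\le -v+\tfrac14,\quad \beta^+(w')\ge -u-\tfrac14 .$$

The comparison at $a$ succeeds if $v<u$, and the comparison at $b$ succeeds if $v>u$. Suppose that $v=u$.

If $w\in\{p_e,p'_e\}$, then $\beta^-(w)=-v-\frac12$. If $w'\in\{q_f,q'_f\}$, then $\beta^+(w')=-u+\frac12$. In either case the comparison at $b$ succeeds.

Otherwise, we use that $e\in C$ or $f\in C$. The first gives $\alpha^-(w)\le v-\frac12$, and the second gives $\alpha^+(w')=u+\frac12$. In either case the comparison at $a$ succeeds. ∎

*Proof of Theorem 2.* A simple temporal graph of treewidth at most two has at most $2n-3$ temporal edges. By (F4), for $n\ge4$ a spanner omits at most one of them. We try all possibilities.

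For hardness, let $H$ be a cubic graph on $\nu$ linearly ordered vertices. For each vertex $v$, create an arc $(v^-,v^+)$. For each edge $uv$ with $u<v$, create arcs $(u^+,w_{uv})$ and $(w_{uv},v^-)$. The resulting digraph $D$ is acyclic and has $4\nu$ arcs. We number its vertices topologically.

The conflict graph of $D$ is $H$ with every edge subdivided twice. By (F3), $\kappa(D)=\mathsf{vc}(H)+3\nu/2$. Lemmas 10 and 11 give

$$\tfrac{195}{2}\nu+\mathsf{vc}(H)\ \le\ \mathrm{OPT}\ \le\ \tfrac{195}{2}\nu+\mathsf{vc}(H)+49 .$$

Replacing $H$ by 50 disjoint copies makes the additive error irrelevant, which proves NP-hardness.

Moreover, a spanner of size $s$ yields a cover of $H$ of size at most $s-\frac{195}{2}\nu$. Since $\mathsf{vc}(H)\ge\nu/2$, a $(1+\varepsilon)$-approximate spanner yields a cover of size at most $(1+196\varepsilon)\mathsf{vc}(H)+O(1)$. A PTAS for MTS would thus give one for Vertex Cover on cubic graphs, and (F2) applies. ∎

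## 6 Cycles

We identify the vertices of an $n$-cycle with $\mathbb Z_n$. Edge $e$ joins the vertices $e$ and $e+1$, and increasing indices run clockwise.

### 6.1 NP-Hardness

We reduce from Max-Cut. Let $H$ have $\mu\ge1$ edges and vertex set $\{2,4,\dots,2\nu\}$.

**Intuition.** Each vertex of $H$ corresponds to a clockwise path, whose track is its side of the cut. Each edge of $H$ corresponds to two counterclockwise paths, one for each side. Such a path pays a penalty if both endpoints of the edge lie on its side.

**Construction.** Set $m=2\nu+4\mu+1$, $n=8m$, and $\ell=4m+3$. Since $m$ is odd, $\ell\equiv7\pmod 8$. For $0\le i<m$ and $\sigma\in\{0,1\}$, define

$$\begin{aligned}
\text{clockwise track }(i,\sigma)&=\{(8i+k,\ k+2\sigma):0\le k<\ell\},\\
\text{counterclockwise track }(i,\sigma)&=\{(8i+6-k,\ k+2\sigma):0\le k<\ell\}.
\end{aligned}$$

Their elements $(e,t)$ are called *slots*, and $k$ is the *step* of the slot. Every slot satisfies $t\equiv e\pmod2$ and $0\le t\le\ell+1$. Tracks of the same direction are disjoint, because $e-t$, respectively $e+t$, identifies the track modulo $n$.

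Step $k$ of the clockwise track $(i,\sigma)$ equals step $k'$ of the counterclockwise track $(j,\tau)$ exactly when $k+2\sigma=k'+2\tau$ and $k+k'\equiv8(j-i)+6\pmod{8m}$. Since $0\le k+k'\le8m+4$, there is exactly one solution:

$$k=4d+3+\tau-\sigma,\qquad k'=4d+3+\sigma-\tau,\qquad d=(j-i)\bmod m.\tag{2}$$

Call this slot $z(i,\sigma;j,\tau)$. Its edge is congruent to $2$, $3$, or $4$ modulo $8$ if $d$ is even, and to $6$, $7$, or $0$ if $d$ is odd.

The even indices $j=2\nu+2,\dots,2\nu+4\mu$ are *columns*. The first $\mu$ have *type* $0$ and the last $\mu$ have type $1$. Assign the edges of $H$ bijectively to the columns of each type. If column $j$ has type $\sigma$ and edge $ii'$ with $i<i'$, *mark* the slots

$$z(i',\sigma;j,0)\qquad\text{and}\qquad z(i,\sigma;j,1).$$

For every marked slot, $d$ is even.

We build three instances. In the weighted instance $\mathcal G_{\rm w}$, each slot is a temporal edge. Marked slots have weight $2$ and all others have weight $1$. By parity, the labeling is proper.

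For the unweighted instances $\mathcal G_{\rm s}$ (strict) and $\mathcal G_{\rm ns}$ (non-strict), subdivide every edge congruent to $2$, $3$, or $4$ modulo $8$. A slot $(e,t)$ on an unsubdivided edge contributes the label $3t$. On a subdivided edge, it contributes labels to the two halves as follows, in clockwise order.

| Slot | First half | Second half | Labels shared by opposite traversals |
|---|---|---|---|
| $\mathcal G_{\rm ns}$, unmarked | $3t$ | $3t$ | 2 |
| $\mathcal G_{\rm ns}$, marked | $3t,\ 3t+2$ | $3t+1$ | 1 |
| $\mathcal G_{\rm s}$, unmarked | $3t,\ 3t+2$ | $3t+1$ | 1 |
| $\mathcal G_{\rm s}$, marked | $3t,\ 3t+1$ | $3t,\ 3t+1$ | 0 |

Each slot can be traversed in exactly one way in each direction. A path *occupies* a slot if its entire traversal of the corresponding original edge uses that slot.

We write $P_i$ for a clockwise temporal path from $8i$ to $8i+\ell$, and $Q_i$ for a counterclockwise temporal path from $8i+7$ to $8i+\ell+1$.

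**Lemma 12.** *In each instance, a set of temporal edges is a spanner if and only if it contains a path $P_i$ and a path $Q_i$ for every $i$. Each such path uses only the two tracks with its index and direction, and never returns from track $1$ to track $0$.*

*Proof.* Slots on consecutive original edges have times of different parity. So along a temporal path, the slot time grows by at least one from each original edge to the next.

On edges congruent to $7$ modulo $8$, all slots have steps congruent to $7$, and hence times in $[7,\ell-6]$. The counterclockwise route from $8i$ to $8i+\ell$ has $\ell-6$ original edges, and its first and last edges are congruent to $7$. Its last slot would need time at least $7+(\ell-7)=\ell$, which is impossible. Thus every spanner contains a path $P_i$. The same argument excludes the clockwise route from $8i+7$ to $8i+\ell+1$ and forces $Q_i$.

Number the original edges of such a path by $k=0,\dots,\ell-1$. For a slot of time $t$ used on edge number $k$, the value $t-k$ is even. It is non-decreasing along the path, starts at least at $0$, and ends at most at $2$. This proves the statement about tracks.

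Conversely, every vertex between $8i$ and $8i+7$, including the subdivision vertices, lies on both $P_i$ and $Q_i$. Their two suffixes from that vertex cover every original edge except $8i+\ell$. This edge is not subdivided, so the vertex reaches all others. The edges $8i+7$ are not subdivided either, so every vertex is of this kind for some $i$. ∎

Set $c_{ij}=2$ if the instance is $\mathcal G_{\rm ns}$ and $(j-i)\bmod m$ is even. Otherwise set $c_{ij}=1$.

**Lemma 13.** *The paths $P_i$ and $Q_j$ share at most $c_{ij}$ temporal edges. If they occupy the same slot, they share exactly $c_{ij}$, except that they share $c_{ij}-1$ for a marked slot of an unweighted instance.*

*Proof.* By (2), all common slots lie on three consecutive original edges, which the paths traverse in opposite orders. Two shared temporal edges must therefore have equal labels. This is impossible in $\mathcal G_{\rm w}$ and $\mathcal G_{\rm s}$. In $\mathcal G_{\rm ns}$, it is possible only on the two halves of one subdivided edge. This gives the upper bound.

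If both paths occupy one slot, then on either side of its edge one path is earlier than the slot and the other is later. They therefore share nothing outside this slot, and the table gives the count. ∎

**Lemma 14.** *For each column $j$, the path $Q_j$ occupies at least one of its two marked slots. For each vertex $i$ of $H$, there is $\sigma_i\in\{0,1\}$ such that $P_i$ occupies every marked slot of the clockwise track $(i,\sigma_i)$.*

*Proof.* By (2), along each of these paths all marked slots of track $0$ lie on earlier edges than all marked slots of track $1$. If the path fails to occupy a marked slot of track $0$, it is on track $1$ by the end of that edge. It stays there by Lemma 12, and so occupies all marked slots of track $1$. ∎

*Proof of Theorem 3.* Given values $\sigma_i$ on the vertices of $H$, call a column *violated* if both endpoints of its edge have $\sigma_i$ equal to its type. The number $U(\sigma)$ of violated columns is the number of uncut edges of $H$.

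Let $\Lambda$ be the total number of edges of the $2m$ paths, which does not depend on their choice. Put $B=\Lambda-\sum_{i,j}c_{ij}$. Paths of the same direction share no temporal edge. So the size of the union of all paths is $\Lambda$ minus the numbers of temporal edges shared by the pairs $P_i,Q_j$. We claim that

$$\mathrm{OPT}(\mathcal G_{\rm w})=B+2\mu+\min_\sigma U(\sigma),\qquad \mathrm{OPT}(\mathcal G)=B+\min_\sigma U(\sigma)\quad\text{for }\mathcal G\in\{\mathcal G_{\rm s},\mathcal G_{\rm ns}\},$$

where $B$ is computed for the respective instance. By (F1), this proves the theorem.

**Lower bound.** Take a spanner, paths as in Lemma 12, and values $\sigma_i$ as in Lemma 14. In a violated column, both marked slots are occupied by their clockwise paths.

In $\mathcal G_{\rm w}$, the union has at least $B$ temporal edges by Lemma 13. It contains at least one marked slot in each of the $2\mu$ columns, and two in each violated column. Its weight is thus at least $B+2\mu+U(\sigma)$.

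In an unweighted instance, the path $Q_j$ of each violated column occupies a marked slot together with some $P_i$. By Lemma 13, this pair shares only $c_{ij}-1$ temporal edges. The union thus has size at least $B+U(\sigma)$.

**Upper bound.** Given $\sigma$, keep $P_i$ on track $\sigma_i$ for each vertex $i$ of $H$. For each column $j$, keep $Q_j$ on a single track, which determines the one marked slot that it occupies.

- In $\mathcal G_{\rm w}$, choose a marked slot occupied by a clockwise path, if there is one.
- In the unweighted instances, choose a marked slot not occupied by a clockwise path, if there is one.

Keep all remaining paths on track $0$. By (2), every pair $P_i,Q_j$ now occupies a common slot. By Lemma 13, all the estimates in the lower bound hold with equality, and by Lemma 12 the union is a spanner. ∎

### 6.2 A Polynomial-Time Algorithm for Proper Labelings

Let $\mathcal G$ be a properly labeled cycle on $n\ge3$ vertices in which every vertex reaches every other. We allow an edge to have no label, so that the arguments also apply to spanners of $\mathcal G$.

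Unroll the cycle to the infinite path on $\mathbb Z$, giving edge $e$ the labels of $e\bmod n$. Let $R(v)$ and $L(v)$ be the rightmost and leftmost vertices that $v$ reaches there. These are finite, since labels strictly increase along a path. Both functions are non-decreasing, and temporal connectivity means that $R(v)-L(v)\ge n-1$ for all $v$.

**Definition 15 (block).** An interval $[s,s']$ of at most $n$ vertices is a *block* if $R(s)-L(s')\ge n-1$. Let $m(\mathcal G)$ be the minimum number of blocks that partition the cycle.

Single vertices are blocks, and subintervals of blocks are blocks. We can therefore find a minimum partition by extending blocks greedily from each of the $n$ starting points.

**Lemma 16.** *A minimum partition without one-vertex blocks exists and can be found in polynomial time. In particular, $m(\mathcal G)\le n/2$.*

*Proof.* Let $f_e$ be the first label of edge $e$, or $\infty$ if it has none. Adjacent edges have different values, by properness and connectivity. If $f_{v-1}<f_v$, then $R(v-1)=R(v)$. If $f_v<f_{v-1}$, then $L(v+1)=L(v)$.

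Suppose that a minimum partition contains $\{s\}$. By symmetry, assume $f_{s-1}<f_s$. Then $[s-1,s]$ is a block, so by minimality the preceding block is not $\{s-1\}$.

Nor is the preceding block $[s-2,s-1]$. If $f_{s-2}<f_{s-1}$, then $R(s-2)=R(s)$, and otherwise $L(s)=L(s-1)$. In either case $[s-2,s]$ would be a block, contradicting minimality.

So the preceding block has at least three vertices. Moving $s-1$ into the block of $s$ reduces the number of one-vertex blocks, and we repeat. ∎

Define
$$F(m)=m(n-2)+n-m^2=(m+1)(n-m-1)+1.$$

**Lemma 17.** *A spanner with exactly $F(m(\mathcal G))$ temporal edges can be found in polynomial time.*

*Proof.* Let $m=m(\mathcal G)$. Unroll the partition from Lemma 16 into blocks $[s_i,s_{i+1}-1]$ for $i\in\mathbb Z$, with $s_{i+m}=s_i+n$.

**The process.** Place a rightward token $P_i$ on vertex $s_i$ and a leftward token $Q_i$ on vertex $s_{i+1}-1$. The *position* of a token is the next edge it wants to traverse. The initial positions are thus $s_i$ and $s_{i+1}-2$.

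Process the temporal edges of $\mathcal G$ chronologically, breaking ties arbitrarily. In each step, every active token positioned at a copy of the current edge traverses it. We keep the temporal edge if some token moves. The tokens $P_i$ and $Q_{i+m}$ both stop as soon as they have the same position, which we call $g_i$.

The process is periodic, so $2m$ tokens suffice to simulate it. By properness, every token follows a temporal path.

Call $\mathrm{pos}(Q_j)-\mathrm{pos}(P_i)$ the *gap* of the two tokens. One step decreases a gap by at most two, and by two only if the gap is a multiple of $n\ge3$. A positive gap therefore cannot skip zero.

The gap of $P_i$ and $Q_{i+m}$ is initially positive. Active tokens move as early as possible. Without stopping, these two would reach the positions $R(s_i)$ and $L(s_{i+1}-1)+n-1$, and the latter is at most $R(s_i)$ by Definition 15. So they do stop.

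**The kept edges form a spanner.** The token $P_i$ travels from vertex $s_i$ to $g_i$. The token $Q_i$ travels from vertex $s_{i+1}-1$ to $g_i+1-n$. Using suffixes of these paths, every vertex of the block reaches all $n$ vertices of $[g_i+1-n,g_i]$.

**Tokens of the same direction never share a position.** Consider the first step in which this fails. Two consecutive tokens coincide, say $P_i$ and $P_{i+1}$. Then $m\ge2$, since for $m=1$ they are always $n$ apart.

The path of $P_i$ up to this step can be continued along the remaining path of $P_{i+1}$. Hence
$$R(s_i)\ge g_{i+1}\ge L(s_{i+2}-1)+n-1.$$
The two blocks can therefore be merged, contradicting minimality. The argument for leftward tokens is symmetric. In particular, tokens of each direction keep their order, and the $g_i$ are strictly increasing.

**Counting.** We claim that $P_i$ and $Q_j$ traverse an edge together exactly when $i\le j<i+m$, and then exactly once.

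For $j<i$, their gap is initially negative. For $j=i+m$, they stop when it reaches zero. For $j>i+m$, it stays positive, because $Q_j$ stays to the right of $Q_{i+m}$.

For $i\le j<i+m$, the gap is initially nonnegative, since every block has at least two vertices. Its final value is $g_{j-m}-g_i<0$. So in some step it drops from zero to a negative value. Neither token has stopped before that step. Otherwise $Q_j$ would share its position with $Q_{i+m}$, or $P_i$ with $P_{j-m}$. Both tokens therefore move, which proves the claim.

The number of moves per period is
$$\sum_{i=0}^{m-1}\big((g_i-s_i)+(s_{i+1}-2-g_i+n)\big)=m(n-2)+n .$$
Each kept temporal edge accounts for one move, or for two if opposite tokens traverse it together. By the claim, the latter happens $m^2$ times per period. Exactly $F(m)$ temporal edges are kept. ∎

One exceptional spanner remains. For even $n$, a *round schedule* consists of a parity $\pi$ and a label $c(e,k)$ of edge $e$ for every $0\le k<n/2$ and $e\equiv\pi+k\pmod2$, such that
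$$c(e,k)>c(e-1,k-1)\quad\text{and}\quad c(e,k)>c(e+1,k-1)\qquad\text{for }k\ge1.$$
This is the familiar gossip schedule that alternates between the two perfect matchings. After round $k$, every vertex has reached $2(k+1)$ consecutive vertices. A round schedule is therefore a spanner with $n^2/4$ temporal edges.

We can find a round schedule, if one exists, by trying both parities and always choosing the earliest admissible label. By induction on $k$, these choices are no later than those of any round schedule of the same parity.

*Proof of Theorem 4.* Compute the spanner of Lemma 17. If $n$ is even and a round schedule exists, return the smaller of the two spanners.

Let $\mathcal S$ be a minimum spanner. Every block of $\mathcal S$ is a block of $\mathcal G$, so $m(\mathcal G)\le m(\mathcal S)\le n/2$. Applying Lemma 17 to $\mathcal S$ gives $|\mathcal S|=F(m(\mathcal S))$.

The function $F$ is non-decreasing on $\{1,\dots,\lfloor n/2\rfloor\}$, with one exception. For even $n$, it drops from $F(n/2-1)=n^2/4+1$ to $F(n/2)=n^2/4$. So the spanner of Lemma 17 is optimal unless $m(\mathcal S)=n/2$.

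Suppose that $m(\mathcal S)=n/2$, and run the process on $\mathcal S$. Every block has two vertices. There are $n^2/2$ moves per period and $n^2/4$ joint traversals, so every move is joint.

Since tokens keep their order, move number $k$ of $P_i$, counted from zero, is made together with $Q_{i+k}$ on edge $s_i+k$. Let $c(s_i+k,k)$ be its label. For $k\ge1$, the preceding moves of these two tokens have labels $c(s_i+k-1,k-1)$ and $c(s_i+k+1,k-1)$. Thus $\mathcal S$ is a round schedule, and the algorithm finds a spanner of the same size. ∎
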